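\documentclass[preprint,12pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand\sue{\subseteq}
\newcommand\can{^\delta}
\newcommand\inv{^{-1}}
\newcommand\upset{\mathord{\uparrow}\mkern1mu}
\newcommand\downset{\mathord{\downarrow}\mkern1mu}
\newcommand\rd{\mathord{\Downarrow}\mkern1mu}
\newcommand\res{\mathord{\upharpoonright}}
\newcommand\Idl{\mathsf{Idl}}
\newcommand\Dn{\mathsf{Dn}}
\newcommand\bl{\mathfrak{b}}
\newcommand\two{\mathbf{2}}
\newcommand\cN{\mathcal{N}}
\newcommand\ZF{\ensuremath{\mathsf{ZF}}}
\newcommand\UP{\ensuremath{\mathsf{UP}}}
\newcommand\NQ{\ensuremath{\mathsf{NQ}}}
\newcommand\DC{\ensuremath{\mathsf{DC}}}
\newcommand\DMC{\ensuremath{\mathsf{DMC}}}

\newenvironment{axioms}
 {\begin{enumerate}[labelindent=4em,leftmargin=*,itemsep=0.5em,topsep=0.8em]}
 {\end{enumerate}}

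\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}
\title{Canonical extensions of arbitrary frames\\ and the choice they require}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jakl showed that perfect frame homomorphisms lift to complete lattice homomorphisms between canonical extensions. He asked whether, without choice, perfectness can be dropped and whether the canonical extension of a frame is always a frame. We show that each of these two statements is equivalent over \ZF{} to the following principle: every non-trivial Boolean algebra has a non-trivial quotient in which all ideals are principal. This principle is strictly weaker than the Ultrafilter Principle, and it does not follow from \ZF{} with Dependent Choice.

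We also prove that all locally compact frames embed into their canonical extensions if and only if Dependent Multiple Choice holds. It follows that spatiality of locally compact frames is equivalent to the Ultrafilter Principle together with Dependent Choice.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The canonical extension of a Boolean algebra was first built, by J\'onsson and Tarski~\cite{JT}, out of its ultrafilters. Gehrke and Harding~\cite{GH} gave a construction for all bounded lattices which needs no choice, van Gool~\cite{vG} treated proximity lattices, and Jakl~\cite{J} carried the method over to frames. He assigned to each frame $L$ a complete lattice $L\can$ and a map $e\colon L\to L\can$, which stands for the inclusion of the open sets of a sober space among its saturated sets.

The main results of~\cite{J} say that, for locally compact $L$, the map $e$ is an embedding and $L\can$ is completely distributive (the latter by an appeal to choice), and that \emph{perfect} frame homomorphisms lift to complete lattice homomorphisms. For spaces more is true: saturated sets always form a frame, and taking preimages along any continuous map preserves their unions and intersections. Accordingly, two problems are left open in the choice-free theory~\cite[Section~9]{J}. Is $L\can$ always a frame and a coframe? Does every frame homomorphism lift to a complete lattice homomorphism? Jakl and Suarez~\cite{JS} have since shown that $L\can$ is always a coframe.

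We settle both problems by determining their exact strength. Each is equivalent over \ZF{} to the statement, called \NQ{} below, that every non-trivial Boolean algebra has a non-trivial quotient whose ideals are all principal (Theorem~\ref{t:main}). If \NQ{} holds, then $L\can$ is a complete sublattice of a complete Boolean algebra for every frame $L$, and every homomorphism lifts. If it fails, there are counterexamples already among algebraic frames and among homomorphisms of coherent frames, respectively. One might expect \NQ{} to be another form of the Ultrafilter Principle, and under countable choice it is. In particular, both problems have a negative answer in \ZF{}. However, we show that \NQ{} holds in a model in which even choice for countably many pairs fails (Theorem~\ref{t:strict}).

We then do the same for the embedding theorem. Injectivity of $e$ for all locally compact frames turns out to be equivalent to Blass's axiom of Dependent Multiple Choice (Theorem~\ref{t:dmc}). Together with complete distributivity it amounts to the Ultrafilter Principle plus Dependent Choice (Corollary~\ref{c:spatial}).

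Our positive results rest on a Boolean-valued version of the separation lemma of Banaschewski and Ern\'e~\cite{B,BE}. Their relation to the work of van Gool~\cite{vG}, Suarez~\cite{S} and Ern\'e~\cite{E} is explained in Section~\ref{s:comparison}.

\section{Preliminaries}

We work in \ZF{} and name every choice principle that we use. Lattices are bounded and their homomorphisms preserve the bounds. A lattice is \emph{non-trivial} if $0\ne1$. Directed sets are non-empty, and filters may be improper. Images and preimages are written $f[X]$ and $f\inv[X]$. For background on frames see~\cite{PP}.

\subsection{Frames}

In a frame $L$ we write $c\ll a$ if every directed set with join above $a$ has a member above $c$. The frame is \emph{locally compact} if $a=\bigvee\{c\mid c\ll a\}$ for all $a$. In that case $\{c\mid \exists x.\ c\ll x\ll a\}$ is an ideal with join $a$, and so $\ll$ interpolates. An element $c$ is \emph{compact} if $c\ll c$. A frame is \emph{algebraic} if every element is a join of compact ones, and \emph{coherent} if, in addition, finite meets of compact elements are compact. Algebraic frames are locally compact. For a distributive lattice $A$, the frame $\Idl(A)$ of ideals and the frame $\Dn(A)$ of all downsets are coherent.

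Let $\to$ be the Heyting implication of $L$. For $a\in L$ put
\[ p_a(x)=(x\to a)\to a \qquad\text{and}\qquad \bl(a)=\{x\in L\mid p_a(x)=x\}. \]
In the order of $L$, the sublocale $\bl(a)$ is a complete Boolean algebra with bottom $a$, and $p_a\colon L\to\bl(a)$ is a frame homomorphism~\cite[III.10]{PP}. Note that
\begin{equation}\label{e:dense}
 p_a(x)=1 \iff x\to a\le a, \qquad\text{and hence}\qquad p_a(x\vee(x\to a))=1.
\end{equation}

\subsection{Canonical extensions}

A filter is \emph{Scott-open} if it meets every directed set whose join it contains. Preimages of Scott-open filters under frame homomorphisms are Scott-open. For $X\sue L$, let $\overline X$ be the intersection of all Scott-open filters containing $X$. We use the concrete form of the canonical extension~\cite[Theorem~4.2 and Corollary~4.4]{J}:
\[ L\can=\{u\sue L\mid u=\overline u\}, \qquad u\le v\iff u\supseteq v, \qquad e(a)=\overline{\{a\}}. \]
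Its bottom is the improper filter $L$, and
\[ \bigvee_i u_i=\bigcap_i u_i,\qquad \bigwedge_i u_i=\overline{\bigcup\nolimits_i u_i},\qquad u=\bigwedge e[u]. \]
The map $e$ is injective precisely when Scott-open filters separate the elements of $L$. The extension of a frame homomorphism $h\colon L\to M$, as defined in~\cite[Section~6]{J}, becomes
\[ h\can\colon L\can\to M\can,\qquad u\mapsto\overline{h[u]}. \]

\begin{lemma}\label{l:basic}
The map $h\can$ is the unique map $L\can\to M\can$ which preserves all meets and satisfies $h\can e=eh$. Moreover, $(gh)\can=g\can h\can$ for composable frame homomorphisms.
\end{lemma}
\begin{proof}
Let $X\sue L$ and let $\lambda\sue M$ be a Scott-open filter. Since $h\inv[\lambda]$ is Scott-open, it contains $X$ if and only if it contains $\overline X$. Hence $h\can(\overline X)=\overline{h[X]}$. Taking $X=\{a\}$ gives $h\can e=eh$, and taking $X=\bigcup_i u_i$ gives preservation of meets. The same formula for $g$, applied to $h[u]$, gives the last claim. Uniqueness follows from $u=\bigwedge e[u]$.
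\end{proof}

We say that $h$ \emph{lifts} if $fe=eh$ for some complete lattice homomorphism $f\colon L\can\to M\can$. By the lemma, $h$ lifts if and only if $h\can$ preserves all joins.

\subsection{Choice principles}

A \emph{tree} is a non-empty set $T$ of finite sequences closed under initial segments. Its $n$th \emph{level} $T_n$ consists of the members of length $n$, and $t\res n$ is the initial segment of $t$ of length $n$. A tree is \emph{pruned} if each member has a proper extension in the tree. We use the Ultrafilter Principle, Dependent Choice and Dependent Multiple Choice in the following forms.
\begin{axioms}
\item[(\UP)] Every non-trivial Boolean algebra has an ultrafilter.
\item[(\DC)] Every pruned tree has an infinite branch.
\item[(\DMC)] Every pruned tree has a pruned subtree with finite levels.
\end{axioms}
The last one is due to Blass~\cite{Bl}. Fossy and Morillon~\cite{FM} showed that it is equivalent to Baire's theorem for compact Hausdorff spaces. Clearly \DC{} implies \DMC{}. Under \UP{} every set can be linearly ordered~\cite{Je}, so that a pruned tree with finite levels has a leftmost branch. Therefore $\UP+\DMC$ is equivalent to $\UP+\DC$.

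\section{Noetherian Boolean algebras}

When points $L\to\two$ are not available, we replace $\two$ by a Boolean algebra which is compact as a frame.

\begin{definition}
A Boolean algebra is \emph{Noetherian} if all its ideals are principal or, equivalently, if each directed subset has a greatest element. The \emph{Noetherian Quotient Principle} is the statement
\begin{axioms}
\item[(\NQ)] Every non-trivial Boolean algebra has a non-trivial Noetherian quotient.
\end{axioms}
\end{definition}

Subalgebras and principal ideals of a Noetherian algebra are Noetherian algebras. Thus in \NQ{} it is enough to ask for a homomorphism into a non-trivial Noetherian algebra. Since $\two$ is Noetherian, \UP{} implies \NQ{}. With the axiom of choice all Noetherian Boolean algebras are finite, but chain conditions are known to behave differently without it~\cite{H,P}. An infinite example appears in Section~\ref{s:strength}.

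Let $C$ be Noetherian. Every subset of $C$ has a join, which is already the join of a finite subset, so $C$ is a frame. All its filters are principal and Scott-open. Hence $e\colon C\to C\can$ is an isomorphism, along which we identify the two lattices.

\begin{lemma}\label{l:point}
Every frame homomorphism $p\colon L\to C$ into a Noetherian Boolean algebra lifts, and $p\can(u)$ is the least element of $p[u]$.
\end{lemma}
\begin{proof}
The set $p[u]$ is downward directed, so it has a least element, and this element generates $\overline{p[u]}$. Given $u_i\in L\can$, put $c=\bigvee_i p\can(u_i)$ and $a=\bigvee\{x\in L\mid p(x)\le c\}$. Each $u_i$ has a member $x$ with $p(x)\le c$, and therefore $a\in\bigcap_i u_i$. It follows that $p\can(\bigvee_i u_i)\le p(a)\le c$. The other inequality holds by monotonicity.
\end{proof}

The next lemma provides enough such homomorphisms. Its two-valued form is the separation lemma of Banaschewski and Ern\'e~\cite{B,BE}. The idea of making all choices at once, by a single use of the principle, and then passing to a fixed point is borrowed from the known arguments for that case.

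\begin{lemma}\label{l:separation}
Assume \NQ{}. Let $\kappa$ be a Scott-open filter of a frame $L$ and let $b\notin\kappa$. Then there is an $a\in L$ such that $b\le a\ne 1$, the algebra $\bl(a)$ is Noetherian, and $p_a[\kappa]=\{1\}$.
\end{lemma}
\begin{proof}
The set $S=\upset b\setminus\kappa$ is non-empty and closed under directed joins. Let $B$ be the Boolean algebra with generators $[a,x]$, for $a\in S$ and $x\in L$, subject to relations which say, for each $a\in S$, that
\[ x\mapsto[a,x]\text{ is a lattice homomorphism},\quad [a,a]=0,\quad [a,k]=1\ \ (k\in\kappa). \]
We claim that $B$ is non-trivial. It suffices to satisfy any finite set of these relations in $\two$. Such a set involves only generators from $S_0\times L_0$, where $S_0\sue S$ is finite and $L_0$ is a finite sublattice of $L$ containing $S_0$. Let $k_0$ be the least element of $\kappa\cap L_0$. For each $a\in S_0$ we have $k_0\not\le a$, so some lattice homomorphism $L_0\to\two$ sends $k_0$ to $1$ and $a$ to $0$. These finitely many homomorphisms give the required assignment.

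By \NQ{}, $B$ has a non-trivial Noetherian quotient $C$. We obtain a family of lattice homomorphisms $q_a\colon L\to C$, $a\in S$, with $q_a(a)=0$ and $q_a[\kappa]=\{1\}$. The ideal $q_a\inv[\{0\}]$ contains $a$ and is disjoint from $\kappa$. Hence its join $f(a)$ satisfies $a\le f(a)\in S$. By the Bourbaki--Witt theorem, which holds in \ZF{}, the inflationary map $f\colon S\to S$ has a fixed point $a$. Writing $q=q_a$, we have
\begin{equation}\label{e:kernel}
 q(x)=0\iff x\le a.
\end{equation}

As $a\in S$, we have $b\le a\neq 1$. For $k\in\kappa$,
\[ q(k\to a)=q(k\wedge(k\to a))\le q(a)=0, \]
so $p_a(k)=1$ by \eqref{e:kernel} and \eqref{e:dense}. Finally, let $D\sue\bl(a)$ be directed. There is a $d\in D$ such that $q(d)$ is the greatest element of $q[D]$. For every $x\in D$,
\[ q(x\wedge(d\to a))\le q(d\wedge(d\to a))=0. \]
Thus $x\wedge(d\to a)\le a$, that is, $x\le p_a(d)=d$. So $d$ is the greatest element of $D$.
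\end{proof}

\begin{remark}\label{r:up}
Under \UP{} we may take $C=\two$ in this proof. By \eqref{e:kernel} the element $a$ is then prime, and so $\bl(a)=\{a,1\}\cong\two$.
\end{remark}

\section{Distributivity and extensions of maps}

\subsection{Sufficiency of the principle}

\begin{proposition}\label{p:sufficient}
Assume \NQ{}.
\begin{enumerate}
\item For every frame $L$, the maps $p_a\can$ with $\bl(a)$ Noetherian combine to an injective complete lattice homomorphism from $L\can$ into the product of these algebras $\bl(a)$.
\item Every frame homomorphism lifts.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Each component is a complete homomorphism by Lemma~\ref{l:point}. Suppose that $u\not\le v$. There is a $b\in v\setminus u$, and hence a Scott-open filter $\kappa\supseteq u$ with $b\notin\kappa$. For the element $a$ given by Lemma~\ref{l:separation}, we get $p_a\can(u)=1$ and $p_a\can(v)\le p_a(b)=a\ne1$.

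(2) Let $h\colon L\to M$ be a frame homomorphism and let $u_i\in L\can$. For any frame homomorphism $p$ from $M$ to a Noetherian Boolean algebra, Lemma~\ref{l:point} applies to both $p$ and $ph$. Using Lemma~\ref{l:basic},
\[ p\can h\can\Bigl(\bigvee_i u_i\Bigr)=\bigvee_i (ph)\can(u_i)=p\can\Bigl(\bigvee_i h\can(u_i)\Bigr). \]
By (1) the maps $p\can$ are jointly injective, so $h\can$ preserves the join.
\end{proof}

\subsection{Two counterexamples}\label{s:counter}

Throughout this subsection, $B$ is a non-trivial Boolean algebra with no non-trivial Noetherian quotient, $M=\Idl(B)$, and $I$ ranges over the proper ideals of $B$. We write $1$ for the top of $M$. Consider the filters
\[ \Delta_I=\{J\in M\mid p_I(J)=1\}. \]
Geometrically, $\Delta_I$ consists of the opens whose trace on the closed complement of $I$ is dense there. Since $I\notin\Delta_I$, we have
\begin{equation}\label{e:cover}
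 \bigcap_I\Delta_I=\{1\}.
\end{equation}

\begin{lemma}\label{l:nocompact}
No proper Scott-open filter of $M$ contains $\Delta_I$.
\end{lemma}
\begin{proof}
Suppose that $\lambda$ is such a filter. Then $F=\{x\in B\mid\downset x\in\lambda\}$ is a proper filter of $B$, and by Scott-openness every member of $\lambda$ meets $F$. Let $\pi\colon B\to B/F$ be the quotient map which sends $F$ to $1$. For $i\in I$ we have $(\downset\neg i)\to I\sue I$. Hence $\downset\neg i\in\Delta_I\sue\lambda$, and $\pi(i)=0$.

Take any ideal of $B/F$ and let $J$ be its preimage in $B$. By \eqref{e:dense}, $J\vee(J\to I)\in\lambda$, so there are $j\in J$ and $j'\in J\to I$ with $\pi(j\vee j')=1$. For each $x\in J$ we have $x\wedge j'\in I$, and therefore
\[ \pi(x)=\pi(x\wedge j)\vee\pi(x\wedge j')\le\pi(j). \]
The given ideal is thus generated by $\pi(j)$. So $B/F$ is a non-trivial Noetherian quotient of $B$, a contradiction.
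\end{proof}

We now realise each $\Delta_I$ as the image of a completely prime filter. Let
\[ h\colon\Dn(M)\to M,\quad D\mapsto\bigvee D, \qquad\text{and}\qquad \kappa_I=\{D\in\Dn(M)\mid D\cap\Delta_I\ne\emptyset\}. \]
The map $h$ is a frame homomorphism because $M$ is a frame. The set $\kappa_I$ is a filter because $\Delta_I$ is, and it is Scott-open because joins in $\Dn(M)$ are unions. Since $\Delta_I$ is an upset and $h(\downset J)=J$, we have $h[\kappa_I]=\Delta_I$.

\begin{proposition}\label{p:nolift}
The homomorphism $h$, whose domain and codomain are coherent frames, does not lift.
\end{proposition}
\begin{proof}
By Lemma~\ref{l:nocompact}, $h\can(\kappa_I)=\overline{\Delta_I}$ is the bottom of $M\can$ for every $I$. On the other hand, $h[\bigcap_I\kappa_I]=\{1\}$ by \eqref{e:cover}, and $\{1\}$ is a proper Scott-open filter of $M$. So $h\can(\bigvee_I\kappa_I)$ is not the bottom.
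\end{proof}

To turn this into a failure of distributivity, we glue the two frames along $h$. Put
\[ K=\{(D,J)\in\Dn(M)\times M\mid h(D)\le J\}. \]
This is a subframe of the product, so both projections are frame homomorphisms on $K$.

\begin{proposition}\label{p:noframe}
The frame $K$ is algebraic and $K\can$ is not a frame.
\end{proposition}
\begin{proof}
The elements $(\emptyset,\downset x)$, for $x\in B$, are compact. So are the elements $(\downset J,J)$, for $J\in M$, because $(\downset J,J)\le(D,J')$ holds in $K$ exactly when $J\in D$. Every element of $K$ is a join of elements of these two kinds.

Consider the Scott-open filters
\[ \chi=\{(D,J)\in K\mid J=1\}\qquad\text{and}\qquad\chi_I=\{(D,J)\in K\mid D\in\kappa_I\}. \]
If $(D,J)\in\chi_I$ then $J\in\Delta_I$. So \eqref{e:cover} gives $\bigcap_I\chi_I\sue\chi$, and in $K\can$ we have
\[ 0\ne\chi\le\bigvee_I\chi_I. \]
It remains to see that $\chi\wedge\chi_I=0$ for each $I$. Let $\lambda$ be a Scott-open filter containing $\chi\cup\chi_I$. As $(\emptyset,1)\in\lambda$, the set $\lambda'=\{J\in M\mid(\emptyset,J)\in\lambda\}$ is a Scott-open filter of $M$. It contains $\Delta_I$, because $(\emptyset,J)=(\downset J,J)\wedge(\emptyset,1)$. By Lemma~\ref{l:nocompact}, $\lambda'$ contains the bottom of $M$. Hence $\lambda$ contains the bottom of $K$.
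\end{proof}

Putting the two subsections together gives our main result.

\begin{theorem}\label{t:main}
The following are equivalent over \ZF{}.
\begin{enumerate}
\item The principle \NQ{} holds.
\item For every frame $L$, the lattice $L\can$ is isomorphic to a complete sublattice of a complete Boolean algebra.
\item For every frame $L$, the lattice $L\can$ is a frame and a coframe.
\item For every algebraic frame $L$, the lattice $L\can$ is a frame.
\item Every frame homomorphism lifts.
\item Every frame homomorphism between coherent frames lifts.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{p:sufficient}, (1) implies (2) and (5). A complete Boolean algebra is a frame and a coframe, and both laws pass to complete sublattices, so (2) implies (3). Statements (4) and (6) are special cases of (3) and (5). If (1) fails, then (4) and (6) fail by Propositions~\ref{p:noframe} and~\ref{p:nolift}.
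\end{proof}

In view of Lemma~\ref{l:basic}, we obtain the following version of~\cite[Corollary~6.7]{J}, in which neither local compactness nor perfectness is assumed.

\begin{corollary}
Under \NQ{}, canonical extension is a functor from the category of all frames and frame homomorphisms to the category of lattices which are both frames and coframes, with complete lattice homomorphisms.
\end{corollary}

\section{On the strength of the principle}\label{s:strength}

All unprovability statements below assume that \ZF{} is consistent.

\begin{proposition}\label{p:cc}
Under the axiom of countable choice, \NQ{} is equivalent to \UP{}. Consequently, \NQ{} is not provable in $\ZF+\DC$.
\end{proposition}
\begin{proof}
By countable choice, an infinite Boolean algebra has a countably infinite subset, and so a countably infinite subalgebra $A$. If $\downset c$ is infinite in $A$, then $\downset d$ is infinite for some $d<c$, as one sees by splitting $c$ into two non-zero parts. Taking each time the first such $d$ in an enumeration of $A$ gives a strictly decreasing sequence. Hence Noetherian algebras are finite. An atom of a non-trivial finite quotient of $B$ determines an ultrafilter of $B$, which proves the first claim.

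By a theorem of Shelah~\cite{Sh}, it is consistent with $\ZF+\DC$ that all sets of reals have the Baire property. In that case there is no free ultrafilter on $\omega$. Since \DC{} implies countable choice, \NQ{} fails.
\end{proof}

In such a model the counterexamples of Section~\ref{s:counter} are explicit: one can take $B=\mathcal P(\omega)/\mathrm{fin}$.

\subsection{A model in which the Ultrafilter Principle fails}

We show that \NQ{} holds in a version of Cohen's second model. The point is that forcing over this model with a Noetherian algebra produces Cohen's first model, which satisfies \UP{}. We use the standard theory of forcing over models of \ZF{}, and the usual convention of starting from a countable transitive model $W$ of $\ZF+{V=L}$.

Let $W[G]$ be obtained by adding Cohen reals $x_i\in2^\omega$, $i\in\omega$, with finite conditions, and put $A=\{x_i\mid i\in\omega\}$. For $z\in W[G]$, let $W(z)$ be the least transitive model of \ZF{} which includes $W$ and has $z$ as an element. Recall that each member of $W(z)$ is definable in $W[G]$ from $z$, finitely many ordinals and finitely many members of the transitive closure of $z$.

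\begin{fact}[Halpern and L\'evy~\cite{HL}; see also~\cite{Je}]\label{f:hl}
The model $W(A)$ satisfies \UP{}. In it, the infinite set $A$ has no countably infinite subset, so that \DC{} fails.
\end{fact}

Each $x_i$ can be written uniquely as a concatenation $0^{2n+\varepsilon}1y_i$, where $n\in\omega$, $\varepsilon\in 2$ and $y_i\in2^\omega$. Call $(n,\varepsilon)$ the \emph{label} of $i$. After passing to a dense set of conditions, we may assume that a condition assigns to each of finitely many indices $i$ a label and a finite initial segment of $y_i$. Define
\[ A_{n,\varepsilon}=\{y_i\mid i\text{ has label }(n,\varepsilon)\},\qquad Q_n=\{A_{n,0},A_{n,1}\},\qquad Q=(Q_n)_{n\in\omega}. \]
By genericity the sets $A_{n,\varepsilon}$ are non-empty and pairwise disjoint. The indexed family $(A_{n,\varepsilon})_{n,\varepsilon}$ and the set $A$ can be computed from each other. Our model is
\[ \cN=W(Q)\sue W(A). \]

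In $\cN$, let $C$ be the direct limit of the finite algebras $C_m=\mathcal P(\prod_{n<m}Q_n)$, embedded into each other by taking preimages under the projections. It is non-trivial and atomless. Let $C'=\bigcup_m C'_m\in W$ be built in the same way, with $2$ in place of each $Q_n$, and let $\sigma_n$ be the automorphism of $C'$ which flips the $n$th coordinate. In $W[G]$, the bijections $\varepsilon\mapsto A_{n,\varepsilon}$ induce an isomorphism $\theta\colon C'\to C$.

\begin{lemma}\label{l:socks}
In $\cN$, the algebra $C$ is Noetherian.
\end{lemma}
\begin{proof}
We use the canonical names for the sets above, and two kinds of automorphisms of the forcing. A permutation $\rho\in W$ of the indices sends $\dot y_i$ to $\dot y_{\rho(i)}$ and fixes all $\dot A_{n,\varepsilon}$, and hence also $\dot Q$ and $\dot\theta$. The automorphism $\pi_n$ which exchanges the labels $(n,0)$ and $(n,1)$ in every condition fixes all $\dot y_i$, exchanges $\dot A_{n,0}$ with $\dot A_{n,1}$, and fixes the other $\dot A_{k,\varepsilon}$. So it fixes $\dot Q$ and sends $\dot\theta$ to a name for $\theta\sigma_n$.

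Let $I\in\cN$ be an ideal of $C$. There are a finite set $E\sue\omega$ and an $m\in\omega$ such that membership in $I$ is defined in $W[G]$ by a formula whose parameters are $Q$, some ordinals, the $y_i$ with $i\in E$, and the $A_{n,\varepsilon}$ with $n<m$. Increase $m$ so that the labels of all $i\in E$ have first coordinate below $m$. For $c\in C'$, let $\varphi(c)$ be the statement of the forcing language that $\dot\theta(\check c)$ satisfies this formula.

Suppose that $\theta(c)\in I$, and take $p\in G$ which forces $\varphi(c)$. Then the restriction $p\res E$ forces $\varphi(c)$ too. Otherwise some $q$ extending $p\res E$ forces $\neg\varphi(c)$. If $\rho$ fixes $E$ pointwise and moves $\operatorname{dom}(p)\setminus E$ away from $\operatorname{dom}(q)$, then $\rho p$ forces $\varphi(c)$ and is compatible with $q$, which is absurd. For $n\ge m$ the automorphism $\pi_n$ fixes $p\res E$ and the names of the parameters. Therefore $p\res E$ forces $\varphi(\sigma_n c)$, and so $\theta(\sigma_nc)\in I$.

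Thus the ideal $J=\theta\inv[I]$ of $C'$ is closed under $\sigma_n$ for all $n\ge m$. Let $c\in J\cap C'_k$ with $k>m$. The join of the images of $c$ under the finite group generated by $\sigma_m,\dots,\sigma_{k-1}$ lies above $c$ and belongs to $J\cap C'_m$. Hence $J$ is generated by the greatest element of the finite set $J\cap C'_m$, and $I$ is principal.
\end{proof}

\begin{theorem}\label{t:strict}
The model $\cN$ satisfies \NQ{}, while \UP{} and the axiom of choice for countable families of pairs fail in it. Hence each statement in Theorem~\ref{t:main} is unprovable in $\ZF+\DC$ and is strictly weaker than \UP{} over \ZF{}.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:socks}, an ultrafilter of $C$ in $\cN$ would be generated by an atom. As $C$ is atomless, there is none. In particular, $\cN$ contains no choice function for $Q$, since that would determine an ultrafilter of $C$.

The choice function $g(n)=A_{n,0}$ belongs to $W(A)$, and so does the ultrafilter
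\[ H=\bigcup_m\{c\in C_m\mid g\res m\in c\}. \]
In $\cN$ the algebra $C$ is complete, and every subset with join $1$ has a finite subset with join $1$. So $H$ meets every such subset, which means that $H$ is generic over $\cN$. We have $\cN[H]\sue W(A)$. Conversely, from $Q$ and $H$ one recovers $g$, then the family $(A_{n,\varepsilon})_{n,\varepsilon}$, and then $A$. Therefore $\cN[H]=W(A)$.

Let $B\in\cN$ be a non-trivial Boolean algebra. By Fact~\ref{f:hl} it has an ultrafilter in $\cN[H]$, with a name $\dot U\in\cN$. Computing Boolean values in $C$, put
\[ c=\|\dot U\text{ is an ultrafilter of }\check B\|. \]
Then $c\in H$, so $c\ne0$. The map $b\mapsto c\wedge\|\check b\in\dot U\|$ belongs to $\cN$, and it is a homomorphism from $B$ to the non-trivial Noetherian algebra $\downset c$. Thus \NQ{} holds in $\cN$. The last sentence of the theorem now follows from Theorem~\ref{t:main} and Proposition~\ref{p:cc}.
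\end{proof}

\section{On injectivity and complete distributivity}

\subsection{A locally compact frame built from a tree}

Fix a pruned tree $T$. Note that each member of $T$ has extensions of every greater length. Let $\mathbb D$ be the set of dyadic rationals in the open interval $(0,1)$. For $q\in\mathbb D$, let $\ell(q)$ be the least $n$ such that $2^nq$ is an integer, and for $q<r$ in $\mathbb D$ let
\[ m(q,r)=\min\{\ell(x)\mid x\in\mathbb D,\ q\le x\le r\}. \]
On the set $P=\{(q,s)\mid q\in\mathbb D,\ s\in T_{\ell(q)}\}$ define
\[ (q,s)\prec(r,t)\iff q<r\ \text{ and }\ s\res m(q,r)=t\res m(q,r). \]
By extending $s\res m(q,r)$ to length $\ell(r)$, we see that
\begin{equation}\label{e:extend}
 \text{if $(q,s)\in P$ and $q<r\in\mathbb D$, then $(q,s)\prec(r,t)$ for some $t$.}
\end{equation}
We apply to $\prec$ the familiar construction of round lower sets (see e.g.~\cite{V}). For $X\sue P$ put $\rd X=\{y\in P\mid y\prec x\text{ for some }x\in X\}$, and let
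\[ L_T=\{X\sue P\mid\rd X=X\}, \]
ordered by inclusion.

\begin{lemma}\label{l:LT}
The poset $L_T$ is a non-trivial locally compact frame. Its joins are unions, and it contains $\rd X$ for every $X\sue P$.
\end{lemma}
\begin{proof}
For $q<x<r$ we have $m(q,r)=\min\{m(q,x),m(x,r)\}$, so $\prec$ is transitive. It also interpolates. Indeed, let $(q,s)\prec(r,t)$ and $x=(q+r)/2$. One of the sequences $s\res m(q,x)$ and $t\res m(x,r)$ extends the other, and both have length at most $\ell(x)$. Any common extension $w\in T_{\ell(x)}$ satisfies $(q,s)\prec(x,w)\prec(r,t)$. Consequently $\rd\rd X=\rd X$ for all $X$.

The sets $X$ with $\rd X\sue X$ are closed under unions and intersections, so they form a frame. For such an $X$, the set $\rd X$ is the largest member of $L_T$ contained in $X$. Hence $\rd$ maps this frame onto $L_T$ and preserves meets. It also preserves unions. So $L_T$ is a frame whose joins are unions. For $x\in X\in L_T$ we have $\rd\{x\}\ll X$, and $X$ is the union of these sets. Finally, $\emptyset$ and $P$ are distinct members of $L_T$ by \eqref{e:extend}.
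\end{proof}

\begin{lemma}\label{l:subtree}
If $L_T$ has a proper Scott-open filter, then $T$ has a pruned subtree with finite levels.
\end{lemma}
\begin{proof}
Let $\kappa$ be such a filter. For a real $\alpha\in[0,1]$, the set $U_\alpha=\{(q,s)\in P\mid q<\alpha\}$ lies in $L_T$ by \eqref{e:extend}. Moreover, $U_0\notin\kappa$ and $U_1\in\kappa$. Put $\xi=\sup\{\alpha\mid U_\alpha\notin\kappa\}$. By Scott-openness $U_\xi\notin\kappa$. So $\xi<1$, and $U_\alpha\in\kappa$ for all $\alpha>\xi$.

For $X\sue P$ write $X^+=\{(q,s)\in X\mid q>\xi\}$. If $X\in L_T$, then any member of $X$ with first coordinate $\xi$ is $\prec$-below a member of $X^+$. Therefore
\begin{equation}\label{e:trace}
 \text{if $X,Y\in L_T$ and $U_\xi\cup X^+\sue Y$, then $X\sue Y$.}
\end{equation}

Let $r_n$ be the least integer multiple of $2^{-n}$ greater than $\xi$. Then $\xi<r_{n+1}\le r_n\le1$, and $\ell(q)>n$ for every dyadic $q$ with $\xi<q<r_n$. For $F\sue T_n$ define
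\[ Z_n(F)=\{(q,s)\in P\mid\xi<q<r_n,\ s\res n\in F\},\qquad V_n(F)=U_\xi\cup\rd Z_n(F). \]
If $(q,s)\prec(r,t)$ and $\xi<q<r<r_n$, then $m(q,r)>n$, so $s\res n=t\res n$. Together with \eqref{e:extend}, this shows that $V_n(F)^+=Z_n(F)$. Hence \eqref{e:trace} gives, for $n\le k$, $F\sue T_n$ and $F'\sue T_k$,
\begin{align}
 U_{r_n}&\sue V_n(T_n),\label{e:v1}\\
 V_n(F)\wedge V_k(F')&\sue V_k(\{t\in F'\mid t\res n\in F\}),\label{e:v2}\\
 V_k(F')&\sue V_n(\{t\res n\mid t\in F'\}).\label{e:v3}
\end{align}

Let $\mathcal F_n=\{F\sue T_n\mid V_n(F)\in\kappa\}$. It contains $T_n$ by \eqref{e:v1}, it is closed under binary intersections by \eqref{e:v2} with $k=n$, and it omits $\emptyset$ because $V_n(\emptyset)=U_\xi$. As $V_n$ preserves directed unions and $\kappa$ is Scott-open, $\mathcal F_n$ has a finite member. It therefore has a least member $S_n$, which is finite and non-empty.

Now take $k=n+1$, $F=S_n$ and $F'=S_{n+1}$. By \eqref{e:v2} and the minimality of $S_{n+1}$, every member of $S_{n+1}$ restricts to a member of $S_n$. By \eqref{e:v3} and the minimality of $S_n$, every member of $S_n$ has an extension in $S_{n+1}$. So $\bigcup_nS_n$ is the required subtree.
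\end{proof}

\begin{theorem}\label{t:dmc}
The following are equivalent over \ZF{}.
\begin{enumerate}
\item The principle \DMC{} holds.
\item Whenever $c\ll a$ in a locally compact frame, there is a Scott-open filter $\kappa$ with $a\in\kappa\sue\upset c$.
\item The map $e\colon L\to L\can$ is injective for every locally compact frame $L$.
\item The lattice $L\can$ is non-trivial for every non-trivial locally compact frame $L$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1) and let $c\ll a$. By interpolation, the sequences $(x_1,\dots,x_n)$ with $c\ll x_n\ll\dots\ll x_1\ll a$ form a pruned tree. Take a pruned subtree $S$ with finite levels. Put $a_0=a$ and, for $n\ge1$, let $a_n$ be the join of the last terms of the members of $S_n$. Then $c\le a_n$. Also $a_{n+1}\ll a_n$, since $a_{n+1}$ is a finite join of elements way below $a_n$. So $\kappa=\bigcup_n\upset a_n$ is a Scott-open filter as required in (2).

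Assume (2) and let $a\not\le b$. There is a $c\ll a$ with $c\not\le b$, and the corresponding filter contains $a$ but not $b$. This gives (3), which clearly implies (4). Finally, $L\can$ is non-trivial exactly when $L$ has a proper Scott-open filter, so (4) implies (1) by Lemmas~\ref{l:LT} and~\ref{l:subtree}.
\end{proof}

The model of Fact~\ref{f:hl} satisfies \UP{} but not \DC{}, and hence not \DMC{}. It therefore contains a non-trivial locally compact frame whose canonical extension has a single element.

\subsection{Complete distributivity}

The complete distributive law written with choice functions implies the axiom of choice already for the lattice $\two$. We therefore use its choice-free form~\cite{FW}: a complete lattice is \emph{completely distributive} if $\bigwedge_i\bigvee D_i=\bigvee\bigcap_iD_i$ for every family of downsets $D_i$. The next proposition is essentially known (compare~\cite{BE} and~\cite[Section~9]{J}), and we include it for the sake of the corollary.

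\begin{proposition}\label{p:cd}
Under \UP{}, the lattice $L\can$ is completely distributive for every frame $L$. Conversely, if $\Idl(B)\can$ is completely distributive for every Boolean algebra $B$, then \UP{} holds.
\end{proposition}
\begin{proof}
By Remark~\ref{r:up} and the proof of Proposition~\ref{p:sufficient}, \UP{} makes $L\can$ isomorphic to a complete sublattice of a powerset. In such a lattice, if $x\in\bigcap_i\bigcup D_i$, then the least member containing $x$ belongs to every $D_i$. This gives the non-trivial inequality.

Conversely, let $B$ be non-trivial. For $b\in B$ put $u_b=\{J\in\Idl(B)\mid b\in J\}$. This is a Scott-open filter, and $u_b\vee u_{\neg b}=\{B\}$ is the top of the non-trivial lattice $\Idl(B)\can$. By complete distributivity, some $u\ne0$ belongs to all the downsets $\downset u_b\cup\downset u_{\neg b}$. Then $\{b\in B\mid\downset b\in u\}$ is an ultrafilter.
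\end{proof}

\begin{corollary}\label{c:spatial}
The following are equivalent over \ZF{}.
\begin{enumerate}
\item Both \UP{} and \DC{} hold.
\item For every locally compact frame $L$, the map $e$ is injective and $L\can$ is completely distributive.
\item Every locally compact frame is spatial.
\end{enumerate}
\end{corollary}
\begin{proof}
Recall that (1) is equivalent to $\UP+\DMC$. So (1) and (2) are equivalent by Theorem~\ref{t:dmc} and Proposition~\ref{p:cd}. Under (1), the elements of a locally compact frame are separated by Scott-open filters, and hence by homomorphisms to $\two$, by Lemma~\ref{l:separation} and Remark~\ref{r:up}. Conversely, assume (3). A point of $\Idl(B)$ gives an ultrafilter of $B$, so \UP{} holds. Completely prime filters are Scott-open, so \DMC{} holds by Theorem~\ref{t:dmc}.
\end{proof}

\section{Comparison with earlier results}\label{s:comparison}

\subsection{Canonical extensions and Raney extensions of frames}

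Jakl proves without choice that $L\can$ is a frame when $L$ is stably locally compact~\cite[Proposition~3.9]{J}, and that a homomorphism lifts when it is perfect, that is, when images of Scott-open filters generate Scott-open filters~\cite[Theorem~6.6]{J}. Theorem~\ref{t:main} shows that removing the word ``stably'' from the first result, or ``perfect'' from the second, costs exactly \NQ{}.

The later results of Jakl and Suarez concern the coframe structure. In~\cite{JS} the lattice $L\can$ is identified with a subcolocale of the coframe of filters, and~\cite{S} characterises the frame homomorphisms which extend to coframe homomorphisms between Raney extensions. Neither the frame law for $L\can$ nor preservation of infinite joins is asserted there, and by Theorem~\ref{t:strict} neither can be added in \ZF{}.

The proof of injectivity in~\cite[Proposition~3.6]{J} quotes statement (2) of Theorem~\ref{t:dmc} from the literature, where it is obtained by repeated interpolation, that is, by \DC{}. Ern\'e~\cite{E} stays within \ZF{} by modifying the definition of continuity. Theorem~\ref{t:dmc} shows that with the usual definition some choice is unavoidable.

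\subsection{Distributive lattices and proximity lattices}

For a distributive lattice $A$, the lattice $\Idl(A)\can$ is the classical canonical extension of $A$~\cite[Proposition~8.1]{J}. The counterexample in Proposition~\ref{p:nolift} thus involves only classical canonical extensions. It was suggested in~\cite[Section~9]{J} that a more general construction might be needed in order to lift all homomorphisms. We see that no construction which agrees with the classical one on coherent frames can achieve this in \ZF{}.

Van Gool~\cite{vG} uses duality, and with it choice, to show that the extension of a j-morphism of distributive join-strong proximity lattices preserves all joins. By~\cite[Section~8.2]{J}, these morphisms correspond to the frame homomorphisms between stably compact frames, a class which contains the coherent frames. So that statement, too, has exactly the strength of \NQ{}.

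\section{Final remarks}

Three different principles govern canonical extensions of frames. Injectivity for locally compact frames is \DMC{}, the frame law and the lifting of homomorphisms are each \NQ{}, and complete distributivity is \UP{}. Neither of the first two implies the other, by Proposition~\ref{p:cc} and Fact~\ref{f:hl}.

The principle \NQ{} may deserve some study of its own. It yields \UP{} when combined with countable choice. We do not know whether it does so when combined with \DMC{}, or with the axiom of choice for families of finite sets. Our arguments also use excluded middle freely, and we have not examined what becomes of them in an arbitrary topos.

\end{document}
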